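\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Not}[teo]{Notations}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\ba{\mathbf a}
\def\bd{\mathbf d}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\EOE{\hfill$\triangle$}

\begin{document}
\title{\bf A polygon inequality for Horn's problem\\ and the existence of fusion frames
\footnote{Keywords: Horn's problem, majorization, unitary orbits, fusion frames, frame potential.}
\footnote{Mathematics subject classification (2020): 15A42, 42C15, 05E10.}}
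\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The possible sums of selfadjoint matrices with given spectra are described by the Horn--Klyachko inequalities. We show that the simplest of these, Ky Fan's majorization inequalities, are already sufficient up to an explicit factor which does not involve the size of the matrices. Namely, a sum of unitary orbits contains its convex hull contracted by $1-\omega/\Gamma$, provided that $\omega\le\Gamma$. Here $\omega$ is the largest spread of a summand and $2\Gamma$ is the mean absolute deviation of the sum of the ordered spectra. The factor is optimal for every value of $\omega/\Gamma$. Under a condition on the eigenvalue gaps, majorization is exactly sufficient.
In the second part we apply these results to fusion frames. Tight fusion frames for $\R^n$ or $\C^n$ with dimensions $d_i$, weights $w_i$ and bound $c=\frac1n\sum_i d_iw_i^2$ exist whenever $\max_i d_i/n+\max_i w_i^2/c\le1$, and in that case every local minimizer of the frame potential is tight. Arbitrarily close to this threshold, on its other side, the existence problem is as general as the unrestricted one.
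\end{abstract}

\tableofcontents

\section{Introduction}

Fusion frames, introduced by Casazza and Kutyniok \cite{CK}, are systems of subspaces $W_i$ of $\F^n$ ($\F=\R$ or $\C$) and weights $w_i>0$ for which the frame operator $S=\sum_i w_i^2P_{W_i}$ is invertible. They are called tight if $S=cI$ for some $c>0$. When the subspaces are lines, the existence theory is simple. The possible frame operators are described by majorization, and tight frames exist exactly when the \emph{fundamental inequality} $\max_i w_i^2\le c$ holds. This inequality was obtained in \cite{CFKLT} by minimizing the frame potential $\tr S^2$ of Benedetto and Fickus \cite{BF}.

For subspaces of higher dimension the potential was studied by Casazza and Fickus \cite{CF} and by Massey, Ruiz and Stojanoff \cite{MRS}. The latter work, which is our starting point, shows that the fundamental inequality is no longer sufficient. It treats existence as a case of Horn's problem: \emph{which matrices are sums of selfadjoint matrices with given spectra?} The theorems of Klyachko \cite{Kly} and Knutson and Tao \cite{KT} then give a complete answer, in the form of a long list of inequalities indexed by Littlewood--Richardson coefficients. As noted in \cite{MRS}, this answer is hard to use.

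Later work has dealt mostly with equal weights. For these, Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS} determined how many subspaces are needed when their dimensions are free. Casazza, Fickus, Mixon, Wang and Zhou \cite{CFMWZ} settled the case of equal dimensions, and Bownik, Luoto and Richmond \cite{BLR} characterized the admissible dimensions by means of Littlewood--Richardson tableaux. Needham and Shonkwiler \cite{NS} proved that local minimizers of the potential are tight, assuming that tight fusion frames exist. For arbitrary weights, Casazza and Peterson \cite{CP} described the fusion frames produced by the spectral tetris algorithm.

In this paper we prove an explicit criterion for the general Horn problem. Let $a^1,\dots,a^m\in\R^n$ be the given spectra, in non-increasing order. Put $\La=\sum_i a^i$, let $c$ be the mean of the entries of $\La$, and consider
\begin{equation}\label{param}
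\omega=\max_i\,(a^i_1-a^i_n)\qquad\text{and}\qquad \Gamma=\frac1{2n}\sum_{j=1}^n|\La_j-c|\ .
\end{equation}
By Ky Fan's inequalities, the spectrum of every possible sum is majorized by $\La$. Our main result (Theorem \ref{main}) is a converse. If $0<\omega\le\Gamma$, then every selfadjoint $S$ with $\tr S=nc$ and
\begin{equation}\label{intro}
\sum_{j=1}^k\big(\la_j(S)-c\big)\ \le\ \Big(1-\frac\omega\Gamma\Big)\sum_{j=1}^k(\La_j-c)\ ,\qquad 1\le k<n\ ,
\end{equation}
is a sum of matrices with spectra $a^1,\dots,a^m$. No larger function of $\omega/\Gamma$ works in all dimensions. The factor is $1-O(1/m)$ if the spreads and mean deviations of the summands are all comparable; for $m$ projections of rank $n/2$ it is $1-4/m$. This resembles the Shapley--Folkman theorem \cite{Sta}, by which sums of many sets are nearly convex. Here, however, the inclusion is exact, and the number of summands may stay bounded as $n$ grows. We also show that the factor can be dropped when every gap of $\La$ is at least eight times every gap of the summands. Both results carry over to tensor products of representations of $GL_n$.

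The basic case is $S=cI$, which is a possible sum whenever $\omega\le\Gamma$. We call this the \emph{polygon inequality}. Indeed, the slightly weaker condition $\omega\le\frac n{n-1}\Gamma$ is the classical condition on the sides of a closed polygon when $n=2$, and it is the fundamental inequality when the summands are positive of rank one. For fusion frames we deduce that tight frames exist as soon as
\begin{equation}\label{fund}
\frac{\max_i \dim W_i}{n}+\frac{\max_i w_i^2}{c}\ \le\ 1\ .
\end{equation}
Conditions \eqref{intro} and \eqref{fund} are sufficient but not necessary, and we do not decide existence outside their range. We do show that the constant in \eqref{fund} is a true threshold: every existence problem for tight fusion frames is equivalent to one in which \eqref{fund} fails by at most an arbitrarily small amount.

The proof has two steps. The first is variational, in the spirit of \cite{BF,CF,MRS}. A local minimizer of the potential which is not scalar must satisfy a dimension count, and we integrate this count over the spectral levels of the summands to obtain $\Gamma<\omega$. The count itself is an elementary form of the codimension condition of Schubert calculus, or of Schofield's inequality for the Euler form of a quiver \cite{Sch}. The codimension condition was also the tool of Chiriv\`\i, Kumar and Maffei \cite{CKM} in their study of Kostant's conjecture. In the second step we repeat all the eigenvalues many times and distribute them among blocks, so that each block satisfies the polygon inequality and produces one eigenvalue of $S$. Klyachko's theorem is then used to remove the repetitions.

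Section 2 fixes the notation and recalls the known results that we use. Section 3 is devoted to local minimizers and the polygon inequality. The main theorem and its consequences for Horn's problem are proved in Section 4. Section 5 contains the applications to fusion frames and the examples which show that the constants are optimal.

\section{Preliminaries and Notations.}

Throughout, $\F$ is $\R$ or $\C$, and matrices have entries in $\F$. For a selfadjoint matrix $A$, we denote by $\la(A)$ the vector of its eigenvalues in non-increasing order. We write $[A,B]=AB-BA$ and $t_+=\max\{t,0\}$. The orthogonal projection onto a subspace $W$ is $P_W$.

Given $x,y\in\R^n$, we say that $x$ is majorized by $y$, and write $x\prec y$, if $x=Dy$ for some doubly stochastic matrix $D$. Equivalently, for each $k$ the $k$ largest entries of $x$ add up to at most the sum of the $k$ largest entries of $y$, with equality for $k=n$. We refer to \cite{Bh} for the standard facts about majorization.

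\subsection{Sums of unitary orbits}

\begin{Not}
A \emph{system of spectra} is a sequence $\ba=(a^1,\dots,a^m)$ of non-increasing vectors of $\R^n$.
\begin{enumerate}
\item We let $\cO(a^i)=\{A=A^*:\la(A)=a^i\}$ and $\cO(\ba)=\cO(a^1)\times\dots\times\cO(a^m)$.
\item The set of possible sums is $\Sigma(\ba)=\cO(a^1)+\dots+\cO(a^m)$. It is compact and invariant under unitary conjugation.
\item The \emph{potential} of $(A_1,\dots,A_m)\in\cO(\ba)$ is $\tr S^2$, where $S=\sum_i A_i$.
\item As in the Introduction, $\La=\sum_i a^i$, $c=\frac1n\sum_j\La_j$, and $\omega$, $\Gamma$ are given by \eqref{param}. We also put
\[
\Gamma_k=\frac1n\sum_{j=1}^k(\La_j-c)\ .
\]
Since the numbers $\La_j-c$ are non-increasing and have sum zero, for $n\ge2$ we have
\begin{equation}\label{gamma}
\Gamma=\max_{1\le k<n}\Gamma_k=\frac1n\sum_j(\La_j-c)_+=\frac1n\sum_j(c-\La_j)_+\ .
\end{equation}
\end{enumerate}
\end{Not}

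Ky Fan's inequalities give $\la(S)\prec\La$ for $S\in\Sigma(\ba)$. On the other hand $\cO(\La)\subseteq\Sigma(\ba)$, and the convex hull of $\cO(\La)$ consists of all selfadjoint $S$ with $\la(S)\prec\La$. Hence
\begin{equation}\label{hull}
\conv\Sigma(\ba)=\{S=S^*:\ \la(S)\prec\La\}\ .
\end{equation}

\subsection{The Horn--Klyachko inequalities}

To a set $J=\{j_1<\dots<j_r\}\subseteq\{1,\dots,n\}$ we associate the partition $\pi(J)=(j_r-r,\dots,j_1-1)$. A tuple $(J_0,\dots,J_m)$ of such sets, all of the same size $r$ with $1\le r<n$, is a \emph{Horn tuple} if the Schur function $s_{\pi(J_0)}$ occurs in the product $s_{\pi(J_1)}\cdots s_{\pi(J_m)}$. The following theorem is due to Klyachko \cite{Kly} and Knutson and Tao \cite{KT}. See Fulton's survey \cite{Ful} for this formulation and for the real case.

\begin{teo}\label{HK}
Let $\ba$ be a system of spectra and let $\nu\in\R^n$ be non-increasing, with $\sum_j\nu_j=nc$. For either field $\F$, the following are equivalent:
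\begin{enumerate}
\item $\diag(\nu)\in\Sigma(\ba)$.
\item $\sum_{j\in J_0}\nu_j\le\sum_{i=1}^m\sum_{j\in J_i}a^i_j$ for every Horn tuple $(J_0,\dots,J_m)$.
\end{enumerate}
If $\nu,a^1,\dots,a^m$ are partitions, these conditions hold if and only if $s_\nu$ occurs in $s_{a^1}\cdots s_{a^m}$. \qed
\end{teo}

In particular, the set $\{\la(S):S\in\Sigma(\ba)\}$ is convex.

\section{On the existence of scalar sums.}

This section is elementary and does not use Theorem \ref{HK}.

\subsection{Structure of local minima}

By a \emph{spectral splitting} of a selfadjoint matrix $S$ we mean an orthogonal decomposition $\F^n=H_+\oplus H_-$ into non-zero $S$-invariant subspaces, such that every eigenvalue of $S$ on $H_+$ is strictly larger than every eigenvalue of $S$ on $H_-$. Such splittings exist unless $S$ is scalar.

\begin{lem}\label{count}
Let $(A_1,\dots,A_m)$ be a local minimizer of the potential on $\cO(\ba)$, and let $S=\sum_i A_i$.
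\begin{enumerate}
\item Each $A_i$ commutes with $S$.
\item Let $H_+\oplus H_-$ be a spectral splitting of $S$, and let $t\in\R$. Denote by $E_i\subseteq H_+$ the span of the eigenvectors of $A_i|_{H_+}$ with eigenvalue $>t$, and by $F_i\subseteq H_-$ the span of the eigenvectors of $A_i|_{H_-}$ with eigenvalue $\le t$. Then
\begin{equation}\label{dim}
\sum_{i=1}^m\dim E_i\,\dim F_i\ \le\ \dim H_+\,\dim H_-\ .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Given matrices $X_i=-X_i^*$, consider
\begin{equation}\label{curve}
S(\tau)=\sum_i e^{\tau X_i}A_i\,e^{-\tau X_i}
=S+\tau\sum_i[X_i,A_i]+\frac{\tau^2}2\sum_i[X_i,[X_i,A_i]]+O(\tau^3)\ .
\end{equation}
The derivative of $\tr S(\tau)^2$ at $0$ is $2\sum_i\tr(X_i[A_i,S])$, and it must vanish. Taking $X_i=[A_i,S]$ we get item 1. In particular, $H_+$ and $H_-$ are invariant under each $A_i$.

Suppose that \eqref{dim} fails. Consider the tuples of matrices $(Y_1,\dots,Y_m)$ with $Y_i=P_{E_i}Y_iP_{F_i}$. The $\F$-linear map
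\[
(Y_1,\dots,Y_m)\longmapsto Z=\sum_i[Y_i,A_i]
\]
takes values in the space of matrices with $Z=P_{H_+}ZP_{H_-}$. The dimensions of its domain and of this space are the two sides of \eqref{dim}. So there is a non-zero tuple with $Z=0$. Put $X_i=Y_i-Y_i^*$. Then $\sum_i[X_i,A_i]=Z+Z^*=0$, and \eqref{curve} gives
\[
\tr S(\tau)^2=\tr S^2+\tau^2\sum_i\tr\big([S,X_i]\,[X_i,A_i]\big)+O(\tau^3)\ .
\]
Fix $i$, and choose orthonormal bases $\{u\}$ of $E_i$ and $\{v\}$ of $F_i$ made of common eigenvectors of $S$ and $A_i$. Let $\sigma_u,\sigma_v$ and $\alpha_u,\alpha_v$ be the corresponding eigenvalues of $S$ and of $A_i$. If $Y_i=\sum_{u,v}y_{uv}\,uv^*$, then
\[
\tr\big([S,X_i]\,[X_i,A_i]\big)=-2\sum_{u,v}|y_{uv}|^2(\sigma_u-\sigma_v)(\alpha_u-\alpha_v)\ .
\]
Here $\sigma_u>\sigma_v$ and $\alpha_u>t\ge\alpha_v$. Since some $Y_i$ is non-zero, we get $\tr S(\tau)^2<\tr S^2$ for small $\tau\ne0$, a contradiction.
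\end{proof}

\subsection{The polygon inequality}

The next lemma converts the quadratic condition \eqref{dim} into linear ones.

\begin{lem}\label{scalar}
Let $s,q,\xi\in[0,1]$, and let $x$ lie between $s$ and $q$. Then
\[
s(1-q)\ \ge\ \min\{x,\xi\}-\xi x+(1-\xi)(s-x)+\xi(x-q)\ .
\]
\end{lem}

\begin{proof}
The number $y=s+q-x$ also lies between $s$ and $q$, so $y\in[0,1]$. The left side minus the right side equals
\[
(s-x)(x-q)+(\xi-x)\,y\quad\text{if }x\le\xi\ ,\qquad
(s-x)(x-q)+(x-\xi)(1-y)\quad\text{if }x\ge\xi\ .
\]
All these terms are non-negative.
\end{proof}

\begin{teo}\label{gap}
Let $(A_1,\dots,A_m)$ be a local minimizer of the potential on $\cO(\ba)$, and let $H_+\oplus H_-$ be a spectral splitting of $S=\sum_i A_i$. Denote by $\mu_\pm$ the mean of the eigenvalues of $S$ on $H_\pm$. Then, for $1\le k<n$,
\begin{equation}\label{key}
\Gamma_k+\Big(1-\frac kn\Big)(\mu_+-c)+\frac kn\,(c-\mu_-)\ \le\ \omega\ .
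\end{equation}
\end{teo}

\begin{proof}
Adding a constant to the entries of $a^i$ changes the potential by a constant, and does not affect either side of \eqref{key}. So we may assume that $a^i_n=0$ for every $i$. All the eigenvalues of the $A_i$ then lie in $[0,\omega]$.

For $t\in[0,\omega]$, let $s_i(t)$, $q_i(t)$ and $x_i(t)$ be the proportions of the eigenvalues of $A_i|_{H_+}$, $A_i|_{H_-}$ and $A_i$, respectively, which are larger than $t$. Then $x_i(t)$ is a convex combination of $s_i(t)$ and $q_i(t)$. Moreover, \eqref{dim} says that
\begin{equation}\label{level}
\sum_i s_i(t)\big(1-q_i(t)\big)\le1\qquad\text{for every }t\ .
\end{equation}
The integral of $s_i$ over $[0,\omega]$ is the mean of the eigenvalues of $A_i|_{H_+}$, and similarly for $q_i$ and $x_i$. The integral of $\min\{x_i,k/n\}$ is $\frac1n\sum_{j\le k}a^i_j$. Hence, with $\xi=k/n$,
\[
\sum_i\int_0^\omega s_i=\mu_+\ ,\quad \sum_i\int_0^\omega q_i=\mu_-\ ,\quad \sum_i\int_0^\omega x_i=c\ ,\quad
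\sum_i\int_0^\omega\big(\min\{x_i,\xi\}-\xi x_i\big)=\Gamma_k\ .
\]
Now apply Lemma \ref{scalar} to each term of \eqref{level}, and integrate over $[0,\omega]$.
\end{proof}

\begin{cor}[Polygon inequality]\label{polygon}
If $\omega\le\Gamma$, then every local minimizer of the potential on $\cO(\ba)$ has sum $cI$. In particular, $cI\in\Sigma(\ba)$.
\end{cor}

\begin{proof}
If the sum of a local minimizer is not scalar, it has a spectral splitting, and $\mu_+>c>\mu_-$. Then \eqref{key} and \eqref{gamma} give $\Gamma<\omega$. Minimizers exist because $\cO(\ba)$ is compact.
\end{proof}

\section{Horn's problem and majorization}

\subsection{Reduction to scalar sums}

Given $x\in\R^n$ and $N\in\mathbb N$, let $x^{[N]}\in\R^{nN}$ be obtained by repeating each entry of $x$ consecutively $N$ times. We write $\ba^{[N]}$ for the system obtained by doing this to each $a^i$. The following cancellation property is known (see, for instance, the proof of Lemma VI.4 in \cite{VS}). We include the short argument.

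\begin{lem}\label{cancel}
If $\diag(\nu^{[N]})\in\Sigma(\ba^{[N]})$, then $\diag(\nu)\in\Sigma(\ba)$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is non-increasing. The trace condition is clear. Given $J\subseteq\{1,\dots,n\}$, let $\widetilde J=\{(j-1)N+l:\ j\in J,\ 1\le l\le N\}$. The diagram of $\pi(\widetilde J)$ is that of $\pi(J)$ with each box replaced by an $N\times N$ square. So it is obtained by multiplying the parts by $N$, transposing, multiplying the parts by $N$, and transposing again.

The relation ``$s_{\pi_0}$ occurs in $s_{\pi_1}\cdots s_{\pi_m}$'' is preserved when all the diagrams are transposed, because transposition defines an automorphism of the ring of symmetric functions. By the last part of Theorem \ref{HK}, it is also preserved when all the parts are multiplied by $N$. Thus, if $(J_0,\dots,J_m)$ is a Horn tuple, then $(\widetilde J_0,\dots,\widetilde J_m)$ is a Horn tuple in dimension $nN$. Its inequality for $\nu^{[N]}$ and $\ba^{[N]}$ is $N$ times the inequality of $(J_0,\dots,J_m)$ for $\nu$ and $\ba$. The result follows from Theorem \ref{HK}.
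\end{proof}

By \eqref{hull}, the spectrum of a possible sum has the form $D\La$ with $D$ doubly stochastic. Each row of $D$ is a probability distribution on the entries of $\La$. We now show that the converse holds if none of these distributions is too concentrated.

\begin{teo}\label{stoch}
Let $D$ be a doubly stochastic matrix and $\nu=D\La$. If
\begin{equation}\label{rows}
\sum_{k=1}^nD_{jk}\,|\La_k-\nu_j|\ \ge\ 2\omega\qquad\text{for }1\le j\le n\ ,
\end{equation}
then $\diag(\nu)\in\Sigma(\ba)$.
\end{teo}

\begin{proof}
Suppose first that $ND$ has integer entries for some $N\in\mathbb N$. For each $j$, let $b^{i,j}\in\R^N$ be the vector which lists $a^i_1,\dots,a^i_n$ in this order, with $a^i_k$ repeated $ND_{jk}$ times. Consider the system of spectra $\mathbf b^j=(b^{1,j},\dots,b^{m,j})$. Its spreads are at most $\omega$. The vector $\sum_i b^{i,j}$ lists each $\La_k$ exactly $ND_{jk}$ times. So its mean is $\nu_j$, and its mean absolute deviation is the left side of \eqref{rows}. Therefore $\mathbf b^j$ satisfies the polygon inequality. By Corollary \ref{polygon} there exist $B_{i,j}\in\cO(b^{i,j})$ such that
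\[
\sum_{i=1}^mB_{i,j}=\nu_j\,I_N\ .
\]
Put $B_i=B_{i,1}\oplus\dots\oplus B_{i,n}$. Since the columns of $D$ add up to $1$, we have $\la(B_i)=(a^i)^{[N]}$. Also $\sum_i B_i=\diag(\nu^{[N]})$, and Lemma \ref{cancel} applies.

Next, let $D$ be arbitrary, but suppose that the inequalities \eqref{rows} are strict. By Birkhoff's theorem, $D$ is a limit of rational doubly stochastic matrices, and these eventually satisfy \eqref{rows}. The result follows because $\Sigma(\ba)$ is closed.

In the general case we may assume that $\omega>0$, for otherwise all the summands are scalar and there is nothing to prove. For $0<\eps<1$, the system $(a^1,\dots,a^m,\eps a^1,\dots,\eps a^m)$ has the same $\omega$, and its sum is $(1+\eps)\La$. It therefore satisfies \eqref{rows} strictly with the same $D$. So $(1+\eps)\diag(\nu)\in\Sigma(\ba)+\eps\,\Sigma(\ba)$, and we let $\eps\to0$.
\end{proof}

\subsection{The main theorem}

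\begin{teo}\label{main}
Let $\ba$ be a system of spectra with $0<\omega\le\Gamma$, and let $t=1-\omega/\Gamma$. Then
\[
(1-t)\,cI+t\,\conv\Sigma(\ba)\ \subseteq\ \Sigma(\ba)\ \subseteq\ \conv\Sigma(\ba)\ .
\]
In other words, $\Sigma(\ba)$ contains every selfadjoint matrix $S$ of trace $nc$ which satisfies \eqref{intro}.
\end{teo}

\begin{proof}
The two formulations are equivalent by \eqref{hull}. Let $X\in\conv\Sigma(\ba)$ and $S=(1-t)cI+tX$. Write $\la(X)=D'\La$ with $D'$ doubly stochastic, and put
\[
D_{jk}=t\,D'_{jk}+\frac{1-t}n\ .
\]
Then $D$ is doubly stochastic, $\nu=D\La$ equals $\la(S)$, and every entry of $D$ is at least $\frac\omega{n\Gamma}$. Fix $j$. Since $\sum_kD_{jk}(\La_k-\nu_j)=0$,
\[
\frac12\sum_kD_{jk}|\La_k-\nu_j|=\sum_kD_{jk}(\La_k-\nu_j)_+=\sum_kD_{jk}(\nu_j-\La_k)_+\ .
\]
If $\nu_j\le c$, the middle sum is at least $\frac\omega{n\Gamma}\sum_k(\La_k-c)_+=\omega$, by \eqref{gamma}. If $\nu_j\ge c$, the last sum is at least $\frac\omega{n\Gamma}\sum_k(c-\La_k)_+=\omega$. So \eqref{rows} holds, and Theorem \ref{stoch} gives $S\in\Sigma(\ba)$.
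\end{proof}

\subsection{When majorization is exact}

If the eigenvalues of the summands are spaced with some regularity, then the contraction is not needed.

\begin{teo}\label{exact}
Let $\delta=\max_{i,k}\,(a^i_k-a^i_{k+1})$, and assume that $\La_k-\La_{k+1}\ge8\delta$ for $1\le k<n$. Then $\Sigma(\ba)$ is convex. That is, for a selfadjoint matrix $S$,
\[
S\in\Sigma(\ba)\iff\la(S)\prec\La\ .
\]
\end{teo}

\begin{proof}
The set $\{\la(S):S\in\Sigma(\ba)\}$ is convex by Theorem \ref{HK}. So it suffices to show that it contains each extreme point $\nu$ of the polytope of non-increasing vectors majorized by $\La$.

Let $\phi(k)=\sum_{j\le k}\nu_j$ and $\Phi(k)=\sum_{j\le k}\La_j$. Let $0=k_0<k_1<\dots<k_p=n$, where $k_1,\dots,k_{p-1}$ are the indices $k$ with $\nu_k>\nu_{k+1}$. On each interval $[k_{l-1},k_l]$ the function $\phi$ is affine, so $\Phi-\phi$ is concave and non-negative there. Suppose that $\beta=\Phi(k_l)-\phi(k_l)>0$ for some $0<l<p$. Let $h$ be the function which is affine on each of these intervals, equals $1$ at $k_l$, and vanishes at the other endpoints. By concavity, $\Phi-\phi\ge\beta h$. Then $\phi\pm\eps h$ are concave and bounded by $\Phi$ for small $\eps$, which is impossible since $\nu$ is extreme. Thus $\phi(k_l)=\Phi(k_l)$ for every $l$. This means that $\nu$ is obtained by averaging $\La$ over blocks of consecutive indices.

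By taking direct sums, it is now enough to check that the restriction of $\ba$ to any such block satisfies the polygon inequality. Blocks of length one are trivial. For a block of length $L\ge2$, number its indices $1,\dots,L$ and put $k=\lfloor L/2\rfloor$. The restricted spreads are at most $(L-1)\delta$. The number $\Gamma_k$ of the restricted system is
\[
\frac1{L^2}\sum_{j\le k<l\le L}(\La_j-\La_l)\ \ge\ \frac{8\delta}{L^2}\sum_{j\le k<l\le L}(l-j)=\frac{4k(L-k)}L\,\delta\ \ge\ \frac{L^2-1}L\,\delta\ \ge\ (L-1)\,\delta\ . \qedhere
\]
\end{proof}

For instance, if all the gaps $a^i_k-a^i_{k+1}$ lie in an interval $[\eta,K\eta]$, the theorem applies as soon as $m\ge8K$, whatever the value of $n$.

Let $V_\nu$ be the irreducible representation of $GL_n(\C)$ with highest weight $\nu$. Combining our results with the last part of Theorem \ref{HK}, we obtain the following.

\begin{cor}\label{tensor}
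Let $a^1,\dots,a^m$ and $\nu$ be partitions with at most $n$ parts, such that $|\nu|=\sum_i|a^i|$. Then $V_\nu$ occurs in $V_{a^1}\otimes\dots\otimes V_{a^m}$ in each of the following cases:
\begin{enumerate}
\item $0<\omega\le\Gamma$, and $S=\diag(\nu)$ satisfies \eqref{intro}.
\item $\ba$ satisfies the hypothesis of Theorem \ref{exact}, and $\nu\prec\La$. \qed
\end{enumerate}
\end{cor}

\begin{rem}
For two factors equal to the staircase $(n-1,\dots,1,0)$, it is a theorem of Berenstein and Zelevinsky \cite{BZ}, conjectured by Kostant, that every $\nu\prec\La$ occurs. See also \cite{CKM}. Item 2 needs more factors, but it allows them to be different and to have unequal gaps. We do not claim that the constant $8$ is optimal. \EOE
\end{rem}

\section{Fusion frames with prescribed weights and dimensions}

Fix dimensions $\bd=(d_1,\dots,d_m)$, with $1\le d_i\le n$, and weights $w\in\R_{>0}^m$. We write
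\[
d=\max_i d_i\ ,\qquad \rho=\max_i w_i^2\ ,\qquad c=\frac1n\sum_i d_iw_i^2\ .
\]
The matrices $w_i^2P_{W}$ with $\dim W=d_i$ form the orbit $\cO(a^i)$, where $a^i$ has $d_i$ entries equal to $w_i^2$ and the others equal to zero. On $\cO(\ba)$ the potential is the fusion frame potential of \cite{CF,MRS}. For this system $\omega\le\rho$, and
\begin{equation}\label{gammaff}
\Gamma_k=\frac1{n^2}\sum_{i=1}^m w_i^2\,\min\{d_i,k\}\,\big(n-\max\{d_i,k\}\big)\ ,\qquad\text{so that}\qquad \Gamma_d=c\,\Big(1-\frac dn\Big)\ .
\end{equation}

\subsection{The fundamental inequality}

\begin{teo}\label{TFF}
Let $S=\sum_i w_i^2P_{W_i}$ be the frame operator of a local minimizer of the potential with parameters $(\bd,w)$.
\begin{enumerate}
\item If $\rho\le\Gamma_k$ for some $k$, then $S=cI$, so that tight fusion frames for $\F^n$ with these parameters exist. In particular, this holds if
\[
\frac dn+\frac\rho c\le1\ .
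\]
\item For arbitrary parameters with $d<n$,
\[
\min\Big\{c\,,\ \frac nd\,(c-\rho)\Big\}\,I\ \le\ S\ \le\ \max\Big\{c\,,\ \frac{n\rho}{n-d}\Big\}\,I\ .
\]
\end{enumerate}
\end{teo}

\begin{proof}
Item 1 follows from Corollary \ref{polygon} and \eqref{gammaff}. For item 2 we may assume that $S$ is not scalar. For any spectral splitting, \eqref{key} with $k=d$ gives
\[
\Big(1-\frac dn\Big)\mu_++\frac dn\,(c-\mu_-)\le\rho\ .
\]
Taking as $H_+$ the eigenspace of $\la_1(S)$, and using $\mu_-<c$, we get the upper bound. Taking as $H_-$ the eigenspace of $\la_n(S)$, and using $\mu_+>c$, we get the lower bound.
\end{proof}

For equal weights and equal dimensions the condition in item 1 reads $m\,d(n-d)\ge n^2$. In that case existence is already decided by \cite{CFMWZ}.

In \cite[Section 4.1]{MRS} a lower bound for the potential is derived from the vector case, together with an example in which it is not attained. We can now give an explicit range in which it is the true minimum, even though some weights may be too large for a tight frame to exist.

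\begin{cor}
Assume that $w_1\ge\dots\ge w_m$. Let $1\le p<m$ be such that $n'=n-\sum_{i\le p}d_i>0$, and put $c'=\frac1{n'}\sum_{i>p}d_iw_i^2$. If
\[
w_p^2\ge c'\qquad\text{and}\qquad \frac{\max_{i>p}d_i}{n'}+\frac{w_{p+1}^2}{c'}\le1\ ,
\]
then the minimum of the potential is $\sum_{i\le p}d_iw_i^4+n'c'^{\,2}$.
\end{cor}

\begin{proof}
Take $W_1,\dots,W_p$ mutually orthogonal. By Theorem \ref{TFF}, the other subspaces can be chosen to form a tight fusion frame for the orthogonal complement of their sum. The resulting spectrum $\nu$ consists of each $w_i^2$ ($i\le p$) repeated $d_i$ times, followed by $c'$ repeated $n'$ times. This gives the stated value.

Any competing $S$ is the frame operator of a family of vectors, with $d_i$ vectors of norm $w_i$ for each $i$. Schur's theorem on diagonals, applied to their Gram matrix, gives $\sum_{j\le k}\nu_j\le\sum_{j\le k}\la_j(S)$ for $k\le n-n'$. For $n-n'\le k\le n$ the left side is affine in $k$, the right side is concave, and they agree at $k=n$. Hence $\nu\prec\la(S)$ and $\sum_j\nu_j^2\le\tr S^2$.
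\end{proof}

\subsection{Prescribed frame operator}

Theorem \ref{main}, together with \eqref{gammaff}, describes a large set of frame operators for given weights and dimensions. Theorem \ref{stoch} also yields a criterion which involves only $d$ and $\rho$.

\begin{teo}\label{presc}
Let $S$ be positive definite, with $\tr S=\sum_i d_iw_i^2$. Assume that
\begin{equation}\label{eigen}
\frac{d\,\la}{\tr S}+\frac\rho\la\ \le\ 1\qquad\text{for }\la=\la_1(S)\text{ and for }\la=\la_n(S)\ .
\end{equation}
Then there exist subspaces $W_i\subseteq\F^n$, with $\dim W_i=d_i$, such that $S=\sum_i w_i^2P_{W_i}$.
\end{teo}

\begin{proof}
By convexity, \eqref{eigen} holds for every eigenvalue $\nu_j=\la_j(S)$. Put $p_j=d\,\nu_j/\tr S$. Then $0<p_j<1$ and $\sum_jp_j=d$, so $d<n$. Define a doubly stochastic matrix by
\[
D_{jk}=\frac{p_j}d\quad\text{for }k\le d\ ,\qquad D_{jk}=\frac{1-p_j}{n-d}\quad\text{for }k>d\ .
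\]
Since $\La_k=0$ for $k>d$ and $\sum_{k\le d}\La_k=\tr S$, we have $D\La=\nu$. Moreover,
\[
\frac12\sum_kD_{jk}|\La_k-\nu_j|=\sum_kD_{jk}(\nu_j-\La_k)_+\ \ge\ (1-p_j)\,\nu_j\ \ge\ \rho\ \ge\ \omega\ .
\]
Now apply Theorem \ref{stoch}.
\end{proof}

\subsection{Optimality of the constants}

We begin with the polygon inequality and the fundamental inequality.

\begin{exa}
Let $1\le d<n$ and $0<\theta<1$. Consider $n-1$ lines with squared weight $\rho=\frac{n-d\theta}{n-1}$, and $p$ subspaces of dimension $d$ with squared weight $\theta/p$, where $p$ is so large that $\theta/p\le\rho$. Then $c=1$. For any position of the subspaces, a unit vector $x$ orthogonal to all the lines satisfies $\langle Sx,x\rangle\le\theta<1$. So there is no tight fusion frame with these parameters. As $\theta\to1$,
\[
\omega=\rho\longrightarrow\frac{n-d}{n-1}\qquad\text{and}\qquad
\Gamma=\frac{(n-1)\rho+\theta-1}n\longrightarrow\frac{n-d}n\ .
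\]
Therefore neither of the conditions $\omega\le\Gamma$ and $\rho\le c\,(1-d/n)$ can be relaxed by a factor larger than $\frac n{n-1}$. \EOE
\end{exa}

The factor in Theorem \ref{main} is optimal for each value of $\Gamma/\omega$, even for sums of projections of equal rank.

\begin{exa}
Fix $\gamma\ge1$ and $1-\frac1\gamma<t\le1$. For $d\ge2$ let $n=d^2$, and consider $m=\lceil\gamma d^2/(d-1)\rceil$ projections of rank $d$. Then $\omega=1$, $c=m/d$ and $\Gamma=m(d-1)/d^2\ge\gamma$. Both $c$ and $\Gamma$ tend to $\gamma$ as $d\to\infty$.

Let $X$ be selfadjoint with $d-1$ eigenvalues equal to $m$ and all the others equal to $\frac m{n-d+1}$. By \eqref{hull}, $X\in\conv\Sigma(\ba)$. The matrix $S=(1-t)cI+tX$ satisfies
\[
\la_d(S)=(1-t)\,c+\frac{t\,m}{n-d+1}\ \longrightarrow\ (1-t)\,\gamma<1\ .
\]
Every element of $\Sigma(\ba)$ dominates a projection of rank $d$, so its $d$-th eigenvalue is at least $1$. Hence $S\notin\Sigma(\ba)$ for large $d$. \EOE
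\end{exa}

Finally, we show that the whole existence problem for tight fusion frames reappears as soon as the threshold \eqref{fund} is crossed.

\begin{pro}
Let $\xi,\eta\in(0,1)$ with $\xi+\eta>1$. Given any dimensions and weights in $\F^{n_0}$, there exist dimensions and weights in some $\F^n$, with $d/n\le\xi$ and $\rho/c\le\eta$, which admit a tight fusion frame if and only if the given ones do.
\end{pro}

\begin{proof}
Choose $\theta\in(0,1)$ such that $(1-\theta)n_0\le\eta$ and $1-\theta\xi<\eta$. Rescale the given weights so that $\sum_i d_iw_i^2=(1-\theta)n_0$. Then each $w_i^2\le\eta$. Let $n$ be so large that $d=\lfloor\xi n\rfloor>n_0$, and that the positive numbers
\[
\alpha=1-\theta\,\frac{d-n_0}{n-n_0}\qquad\text{and}\qquad\beta=\frac\theta{n-n_0}
\]
are at most $\eta$. To the given parameters, add $n-n_0$ lines with squared weight $\alpha$, and $n-n_0$ subspaces of dimension $d$ with squared weight $\beta$. The total trace is $n$, so $c=1$ and the required bounds hold.

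Suppose that the given parameters admit a tight fusion frame. Realize it in a subspace $L\subseteq\F^n$ of dimension $n_0$, so that its frame operator is $(1-\theta)P_L$. Fix an orthonormal basis of $L^\perp$, ordered cyclically, and take the lines spanned by its vectors. As subspaces of dimension $d$, take the spans of $L$ with $d-n_0$ cyclically consecutive basis vectors. The added terms have sum $\theta P_L+P_{L^\perp}$, so the total frame operator is $I$.

Conversely, suppose that the enlarged parameters are realized with frame operator $I$. Let $L$ be a subspace of dimension $n_0$ orthogonal to the added lines, and let $W_i$ be the subspaces which correspond to the given parameters. The added subspaces of dimension $d$ contribute at most $\theta I$, so
\[
\sum_i w_i^2\,P_LP_{W_i}P_L\ \ge\ (1-\theta)\,P_L\ .
\]
The trace of the left side is at most $\sum_i d_iw_i^2=(1-\theta)n_0$, with equality only if every $W_i\subseteq L$. Hence all the $W_i$ lie in $L$, and the operator inequality is an equality. Thus the $W_i$ form a tight fusion frame for $L$.
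\end{proof}

\end{document}
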